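\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gb}[1]{\genfrac{[}{]}{0pt}{}{#1}{2}_q}

\begin{document}
\title{A $q$-analog of Wilson's theorem on graph decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 2-$(v,\Gamma,\lambda)$ design over $\F_q$ is a decomposition of the $\lambda$-fold complete graph on the points of PG$(\F_q^v)$ into copies of $\Gamma$ whose vertex sets are subspaces. We solve the existence problem for these designs for every $q$, every $\Gamma$, every $\lambda$, and all $v\geq v_0(q,\Gamma)$. In contrast with Wilson's classic theorem, the trivial necessary conditions are not sufficient, because the subgraphs that the blocks induce on a line have to fit together. We replace them with two divisibility conditions whose moduli are computed from finite linear systems, and we prove that these are necessary and asymptotically sufficient.

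The trivial conditions do suffice for sparse graphs and, apart from two families of graphs, whenever $\lambda$ is large. In particular, we determine all large dimensions in which cycle and path decompositions exist. We also disprove two conjectures of Buratti, Naki\'c and Wassermann on labelings by difference sets.
\end{abstract}

\noindent{\small{\bf Keywords:} design over a finite field; graph decomposition; asymptotic existence; group divisible design; difference method.}

\smallskip
\noindent{\small{\bf Mathematics Subject Classification:} 05B05, 05B10, 05B25, 05B30.}

\section{Introduction}

Wilson \cite{W76} proved that a large complete graph can be decomposed into copies of a given graph as soon as the obvious conditions on sizes and degrees are met. Buratti, Naki\'c and Wassermann \cite{BNW} introduced the corresponding problem in projective geometry. Put $[v]_q=\frac{q^v-1}{q-1}$ and let $\Gamma$ be a graph of order $[k]_q$. A {\it $2$-$(v,\Gamma,\lambda)$ design over $\F_q$} is a collection of copies of $\Gamma$, each having a subspace of PG$(\F_q^v)$ as its vertex set, in which every pair of points occurs as an edge exactly $\lambda$ times. If $e$ is the size of $\Gamma$ and $\gamma$ is the greatest common divisor of its degrees, the trivial necessary conditions \cite[Proposition 4.4]{BNW} are
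\begin{equation}\label{trivial}
\gamma\mid\lambda q[v-1]_q,\qquad e\mid\tfrac12\lambda q[v]_q[v-1]_q .
\end{equation}
Difference methods are used in \cite{BNW} to construct finitely many examples over $\F_2$ and $\F_3$, including decompositions into cycles, paths and some cubic graphs.

Much more is now known when $\Gamma$ is complete. After the first non-trivial examples of index one \cite{BEO}, Keevash, Sah and Sawhney \cite{KSS} proved that subspace designs of any strength exist in all large admissible dimensions. Cui et al.\ \cite{Cui} obtained the explicit bound $v\geq10(q^2+q+1)$ for triple systems. If a 2-$(w,\Gamma,1)$ design over $\F_q$ is already available, then \cite{KSS} gives one for all large $v\equiv1,w\pmod{w(w-1)}$ by filling the blocks. This supplies the infinite families requested at the end of \cite{BNW}. It does not tell which graphs admit a design, nor in which dimensions.

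The naive analog of Wilson's theorem is in fact false. Take $q=2$, $\lambda=1$, and let $\Gamma$ be $\K_7$ minus two disjoint edges. Then (\ref{trivial}) holds for all $v\equiv0,1\pmod{18}$. However, every block has at least two edges on each of its lines, and exactly two on some line. The third edge of that line cannot be covered by another block, so no design exists.

Our main result takes all obstructions of this kind into account. We write $\gb{v}$ for the number of lines of PG$(\F_q^v)$.

\begin{thm}\label{main}
Let $q$ be a prime power and let $\Gamma$ be a graph of order $[k]_q$, $k\geq3$, with at least one edge. For $\lambda\geq1$, let $\alpha$ and $\beta$ be the integers associated with $(q,\Gamma,\lambda)$ in Definition \ref{ab}. The conditions
\begin{equation}\label{feasible}
\alpha\mid[v-1]_q,\qquad\beta\mid\gb{v}
\end{equation}
are necessary for the existence of a $2$-$(v,\Gamma,\lambda)$ design over $\F_q$. They are sufficient for all $v\geq v_0$, where $v_0$ depends only on $q$ and $\Gamma$.
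\end{thm}

The integers $\alpha$ and $\beta$ are obtained by a finite computation inside PG$(\F_q^k)$. In the above example both are zero. For complete $\Gamma$ they are $[k-1]_q$ and $\gb{k}$ when $\lambda=1$, so we also get a proof of the existence of Steiner 2-designs over $\F_q$ that does not use \cite{KSS}. The omitted case $k=2$ is just the classic problem of decomposing $\lambda\K_{q+1}$.

For many graphs no computation is needed. We call $\Gamma$ {\it thin} if it can be placed on the points of PG$(\F_q^k)$ so that fewer than $e/\binom{q+1}{2}$ lines contain more than one of its edges.

\begin{thm}\label{second}
Let $q$ and $\Gamma$ be as above, and assume that $\Gamma$ is neither a complete bipartite graph nor a disjoint union of at most two cliques. If $\Gamma$ is thin, or if $\lambda\geq\lambda_1(q,\Gamma)$, then the trivial conditions $(\ref{trivial})$ are sufficient for all $v\geq v_0$.
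\end{thm}

All cycles and paths of order $[k]_q$ are thin, and so are all cubic graphs of order 40 over $\F_3$.

The proof is algebraic and borrows several ideas. Discarding the blocks that occur in no fractional solution comes from Lamken and Wilson \cite{LW}. Our cubes play the role of the subspace exchanges of \cite{KSS}, and our trades are absorbers in the sense of \cite{BKLO}. Lemma \ref{lift} is a $q$-analog of Wilson's construction \cite{W75} that turns a prime power index into index one. Section \ref{stars} follows the cyclotomic method of \cite{W72,BP}. Group divisible designs on a Desarguesian spread, and the filling of their classes after adjoining a common subspace, have been used to construct subspace designs of large index; see \cite{WZW} and the references therein.

The paper is organized as follows. Section 2 fixes the notation and Section 3 derives the necessary conditions. In Section 4 we show that they give a decomposition with integer coefficients, which is converted into a trade in Section 5. Section 6 constructs the group divisible designs that cover most of the lines, and Section 7 covers the lines meeting a fixed subspace. These pieces are assembled in Section 8. In Section 9 we remove the dependence of $v_0$ on $\lambda$, prove Theorem \ref{second}, and give applications. Section 10 concerns the conjectures of \cite{BNW}.

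\section{Notation and terminology}

Throughout, $q$ is a power of the prime $p$, and $\Gamma$ is a simple graph of order $n=[k]_q$, $k\geq3$, and size $e\geq1$. Isolated vertices are allowed. We put $r=\gb{k}$. Collections are multisets, so blocks may be repeated when $\lambda>1$.

Unless another field is named, spaces and linear maps are over $\F_q$. Dimension means vector space dimension, so {\it points} and {\it lines} have dimension 1 and 2. Subspaces are {\it disjoint} if they have no common point. A graph {\it on} a space has the points of that space as its vertices.

A {\it block} is a copy of $\Gamma$ on a $k$-dimensional space. The subgraph that it induces on one of its lines $\ell$ is called its {\it trace} on $\ell$, provided that this subgraph has an edge; otherwise the block has no trace on $\ell$. A {\it pattern} on $\ell$ is a collection of graphs on $\ell$, each with at least one edge, which covers every pair of points of $\ell$ exactly $\lambda$ times. Thus a collection of blocks is a design precisely when its traces on each line form a pattern.

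The {\it echelon basis} of a $j$-dimensional subspace $S$ of $\F_q^v$ consists of the rows of its generator matrix in reduced row echelon form. It defines an isomorphism $\varepsilon_S:\F_q^j\to S$. The {\it type} of a graph or a pattern on $S$ is its preimage under $\varepsilon_S$. A product of reduced echelon matrices of full row rank is again such a matrix, so the maps $\varepsilon_S$ preserve types. If $S$ contains the last unit vector $\e_v$, then $\varepsilon_S(\e_j)=\e_v$.

We need three known results.

\begin{thm}[Kantor \cite{Ka}]\label{kantor}
The incidence matrix of the lines against the $k$-dimensional subspaces of $\F_q^{k+2}$ is invertible over the rationals.
\end{thm}

\begin{thm}[Graham, Leeb and Rothschild \cite{GLR}]\label{glr}
Given $q,j,m,c$, if $N$ is large and the $j$-dimensional subspaces of $\F_q^N$ are colored with $c$ colors, then there is an $m$-dimensional subspace all of whose $j$-dimensional subspaces have the same color.
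\end{thm}

The third is a standard consequence of Weil's bound \cite[Theorem 5.41]{LN}; see also \cite{BP}.

\begin{thm}\label{weil}
Fix $j$ and $c$. Let $b_1,\dots,b_j\in\F_Q$ be distinct, and let $A_1,\dots,A_j$ be cosets of a subgroup of index $c$ of $\F_Q^*$. The number of $x\in\F_Q$ with $x+b_i\in A_i$ for all $i$ is $Q/c^j+O(\sqrt Q)$.
\end{thm}

\section{Necessary conditions}

\begin{defn}
A {\it seed} is a non-empty collection of blocks on $\F_q^k$ together with a partition of the collection of all their traces into patterns. A block, a trace or a pattern, in any space, is {\it usable} if it is the image under an injective linear map of one that occurs in a seed.
\end{defn}

Seeds correspond to the non-zero solutions in non-negative integers of a finite homogeneous linear system, so usability can be decided by linear programming. If a seed exists, then adding up finitely many seeds and their images under GL$_k(q)$ gives a {\it full seed}. It contains every usable block on $\F_q^k$ and every usable pattern on each line of $\F_q^k$, and it has the same number $D>0$ of patterns on each line.

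Let $T$ be the free abelian group on the types of all traces of all blocks. For a block $B$ on $\F_q^k$, let $t(B)\in T$ be the sum of the types of its traces. Let $t'(B)$ be the same sum restricted to the lines through $\e_k$. A pattern is identified with the sum of its members.

\begin{defn}\label{ab}
Let $B$ range over the usable blocks on $\F_q^k$ and $P$ over the usable patterns on $\F_q^2$. Consider separately the two systems
\begin{align}
\textstyle\sum_Bx_B\,t'(B)&=\textstyle\sum_Py_PP,\label{local}\\
\textstyle\sum_Bx_B\,t(B)&=\textstyle\sum_Py_PP.\label{global}
\end{align}
The values of $\sum_Py_P$ on their integer solutions form subgroups $\alpha\Z$ and $\beta\Z$ of $\Z$, respectively, where $\alpha,\beta\geq0$. In particular, $\alpha=\beta=0$ if there is no seed. An integer $v\geq2$ is {\it feasible} if it satisfies (\ref{feasible}).
\end{defn}

\begin{prop}\label{nec}
If a $2$-$(v,\Gamma,\lambda)$ design over $\F_q$ exists and $v\geq2$, then $v$ is feasible.
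\end{prop}
\begin{proof}
Pull every block back to $\F_q^k$ by all possible linear isomorphisms. On a line $\ell_0$ of $\F_q^k$ we obtain the preimages of all the patterns of the design under all injective linear maps $\ell_0\to\F_q^v$, each map being counted equally often. This is a seed, so all blocks and patterns of the design are usable.

Now let $x_B$ and $y_P$ count the blocks and the patterns of each type. They solve (\ref{global}) with $\sum y_P=\gb{v}$. Counting only the blocks and lines through $\e_v$, we solve (\ref{local}) with $\sum y_P=[v-1]_q$.
\end{proof}

Until the end of Section 8 we fix $\lambda$ and assume that a feasible integer exists. Then there is a full seed, and $\alpha,\beta$ are positive and prime to $p$. Moreover, feasibility depends only on $v$ modulo $d$ whenever $q^d\equiv1$ modulo $\alpha\beta(q-1)(q^2-1)$.

A {\it partial design} is a finite collection of usable blocks whose traces on each line are part of a usable pattern. It {\it fills} the line if they are the whole pattern. A {\it design on a set $\Li$ of lines} is a partial design that fills the lines of $\Li$ and has no other traces.

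\section{Signed decompositions}

Let $\Omega$ be a space of countably infinite dimension. We work in the free abelian group on the usable traces in $\Omega$, and write $\partial B$ for the sum of the traces of $B$. The {\it relators} are the elements $\pm\partial B$, with $B$ a usable block, and $P-P'$, with $P,P'$ usable patterns on the same line. Let $C$ be the quotient by the relators. The group GL$(\Omega)$ acts on $C$.

Let $[\ell]\in C$ be the class of any usable pattern on $\ell$. For a finite subspace $F$ put
$$z(F)=\sum_{\ell\subseteq F}[\ell].$$
For a point $u$, let $C_u$ be the quotient of $C$ by all traces on lines not through $u$, and let $z_u(F)$ be the image of $z(F)$ in $C_u$. Our aim is to prove that $z(F)=0$ in large feasible dimensions.

The full seed gives $Dz(U)=0$ whenever $\dim U=k$. By Theorem \ref{kantor}, there is a positive integer $M$ such that
\begin{equation}\label{M}
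M[\ell]=0\quad\text{for every line }\ell,
\end{equation}
and this follows from the relators inside any $(k+2)$-dimensional space containing $\ell$. Write $M=M_pM'$, with $M_p$ a power of $p$ and $p\nmid M'$. Every combination of classes $[\ell]$ is uniquely the sum of its {\it $p$-part}, killed by $M_p$, and its {\it $p'$-part}, killed by $M'$.

\subsection{Cubes}

Let $\Omega=X\oplus Y$ with $X$ finite. Each $h\in\Hom(X,Y)$ defines an automorphism $g_h:x+y\mapsto x+h(x)+y$ of $\Omega$, and $g_hg_{h'}=g_{h+h'}$. So $C$ is a module over the commutative group ring $\Z[\Hom(X,Y)]$. Let $I$ be the ideal generated by all $1-g_h$. For a point $u$ of $X$, let $I_u$ be generated by those with $h(u)=0$. Given a finite family $(h_i)$ in $\Hom(X,Y)$ and a set $S$ of indices, put $g_S=\prod_{i\in S}g_{h_i}$.

Let $\sigma$ be a usable trace on a line $\ell\subseteq X$, and let $X'$ be a finite space containing $X$ and all $h_i(X)$. Choose a usable block $B$ with trace $\sigma$ whose space $U$ meets $X'$ in $\ell$. Suppose that some of the lines $\ell'\neq\ell$ of $U$ have been assigned distinct indices $i(\ell')$, in such a way that $h_{i(\ell')}$ vanishes on $\ell\cap\ell'$.

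We extend $h_i|_\ell$ to a linear map $\tilde h_i:U\to\Omega$ in two steps. First, if $i=i(\ell')$, let it vanish on $\ell'$. Then complete a basis of its present domain to a basis of $U$, and send the added basis vectors to new vectors. The new vectors for all $i$ are taken independent modulo $X'+U$. The images of the $\tilde h_i$ span a space disjoint from $U$, so
$$B_S=\Big(1+\sum_{i\in S}\tilde h_i\Big)B$$
is a usable block. It meets $X'$ exactly in $g_S\ell$, where its trace is $g_S\sigma$. The blocks $B_S$, taken with signs $(-1)^{|S|}$, form a {\it cube} on $\sigma$.

If $S$ and $S'$ differ only in the index $i(\ell')$, then $\ell'$ has the same image in $B_S$ and $B_{S'}$, and these blocks induce the same graph on it. Hence, if all lines $\ell'\neq\ell$ have been assigned an index, we get
\begin{equation}\label{cube}
\sum_S(-1)^{|S|}\partial B_S=\prod_i(1-g_{h_i})\,\sigma .
\end{equation}

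\begin{lem}\label{kill}
Let $\sigma$ be a usable trace on a line $\ell\subseteq X$.
\begin{itemize}
\item[(i)] The ideal $\prod_{u\in\ell}I_u^r$ annihilates $\sigma$ in $C$.
\item[(ii)] If $h_1,\dots,h_r$ vanish on a point $u\in\ell$, then $\prod_i(1-g_{h_i})\sigma=0$ in $C_u$.
\end{itemize}
\end{lem}
\begin{proof}
In (i) we have $r$ maps for each point of $\ell$, so all lines $\ell'\neq\ell$ can be assigned an index and (\ref{cube}) applies. In (ii), assign indices only to the lines $\ell'\neq\ell$ through $u$. The images of the lines not through $u$ miss $u$, so they contribute nothing in $C_u$.
\end{proof}

We also need two facts on group rings. Both follow from the congruence $1+g+\dots+g^{p-1}\equiv p$ modulo $1-g$.
\begin{itemize}
\item[(F1)] If $g^p=1$ and $N\geq1$, then $p^{N-1}(1-g)$ is a multiple of $(1-g)^N$ in $\Z[g]$.
\item[(F2)] If $G$ is a finite subgroup of $\Hom(X,Y)$ of order at least $M_pp^N$, then $\nu_G=\sum_{h\in G}g_h$ lies in the ideal of $\Z[G]$ generated by $M_p$ and the products of $N$ factors $1-g_h$, $h\in G$.
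\end{itemize}
For (F1), multiply the congruence by $1-g$ and iterate. For (F2), factor $\nu_G$ along an $\F_p$-basis of $G$.

\subsection{The vanishing of $z(F)$}

\begin{lem}\label{ramsey}
Let $m\geq k$ be feasible. If $z(F)$ has the same value for all $m$-dimensional $F$, then this value is zero. The same holds for $z_u(F)$, with $F$ ranging over the $m$-dimensional spaces through $u$.
\end{lem}
\begin{proof}
Take an integer solution of (\ref{global}) with $\sum y_P=\gb{m}$, and fix a usable pattern $P_0$ on $\F_q^2$. Form the sum of the patterns of type $P_0$ on all lines of $\F_q^m$. Add $\sum y_P(P-P_0)$, placed on one line, and subtract $\sum x_B\partial B$, placed on one $k$-dimensional subspace, using the echelon maps. The result $w$ represents $z(\F_q^m)$, and for each type the coefficients of the traces of that type in $w$ add up to zero.

Let $\chi:C\to\mathbb R/\Z$ be a homomorphism and let $\eta>0$. Divide $\mathbb R/\Z$ into finitely many arcs of length at most $\eta$. Color each line $\ell$ of a large space $\F_q^N\subset\Omega$ by the list of the arcs containing $\chi(\varepsilon_\ell\tau)$, where $\tau$ runs over the usable traces on $\F_q^2$. Theorem \ref{glr} gives a monochromatic $m$-dimensional $F$. Then $\chi(z(F))=\chi(\varepsilon_Fw)$ is within $\eta\|w\|_1$ of zero. Since $z(F)$ does not depend on $F$, and $\eta$ and $\chi$ are arbitrary, $z(F)=0$.

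For $z_u$, build $w$ from (\ref{local}), using only lines and blocks through $\e_m$ and discarding the traces on lines not through $\e_m$. Take $\chi$ on $C_u$ and $u=\langle\e_N\rangle$. Give each point $x$ of $\langle\e_1,\dots,\e_{N-1}\rangle$ the color of the line $x+u$. If $F$ is spanned by $u$ and a monochromatic $(m-1)$-dimensional space, the same argument applies.
\end{proof}

\begin{thm}\label{signed}
We have $z(F)=0$ whenever $m=\dim F$ is feasible and sufficiently large.
\end{thm}
\begin{proof}
Two spaces $F,F'$ of dimension $m$ have a common complement $Y$ in $\Omega$. Thus $F'=g_hF$ for some $h\in\Hom(F,Y)$ vanishing on $F\cap F'$.

\smallskip\noindent{\it Step 1: $z_u(F)=0$ for every point $u$ of $F$.}
By the above remark, Lemma \ref{kill}(ii) and (F1), the $p'$-part of $z_u(F)$ is the same for all $m$-dimensional $F$ through $u$.

For the $p$-part, write $F=u\oplus Y_0$, take a vector $x\notin F$, and put $\ell=u+\langle x\rangle$. In $C_u$ we have
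$$z_u(F+\langle x\rangle)-z_u(F)=\nu_G[\ell],\qquad G=\{h\in\Hom(\ell,Y_0):h(u)=0\}.$$
By (F2) and Lemma \ref{kill}(ii), this has zero $p$-part when $F$ is large. Any two finite spaces lie in a third, so the $p$-part of $z_u(F)$ is the same for all large $F$ through $u$. Now apply Lemma \ref{ramsey}.

\smallskip\noindent{\it Step 2: there is $N=N(m)$ such that}
\begin{equation}\label{poly}
\prod_{i=1}^N(1-g_{h_i})\,z(F)=0
\end{equation}
{\it for every complement $Y$ of $F$ and all $h_i\in\Hom(F,Y)$.}
By Step 1, for each point $u$ of $F$ we can represent $z(F)$ by a combination of traces on lines missing $u$. Let $X\supseteq F$ be a finite space containing all these lines. For a point $u$ of $X$ outside $F$, the definition of $z(F)$ is already such a representation. Working with $X$ and any complement of $X$, Lemma \ref{kill}(i) shows that $z(F)$ is annihilated by each of the ideals
$$J_u=\prod_{u'\in X,\ u'\neq u}I_{u'}^r\qquad(u\text{ a point of }X).$$

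If $u\neq u'$, every $h$ is the sum of a map vanishing on $u$ and a map vanishing on $u'$. So $I=I_u+I_{u'}$ and $I^{2r}\subseteq I_u^r+I_{u'}^r$. Multiply these inclusions over all pairs $\{u,u'\}$ and expand. Each resulting product has a factor $I_u^r$ for all points $u$ with at most one exception, and so lies in some $J_u$. Hence $I^Nz(F)=0$, with $N$ depending only on $\dim X$.

Given $h_1,\dots,h_N\in\Hom(F,Y)$, we may move $X$ by an automorphism fixing $F$ so that it is disjoint from $\sum h_i(F)$. Choosing a complement of $X$ that contains this sum, and extending the $h_i$ to $X$, we get (\ref{poly}).

\smallskip\noindent{\it Step 3: $z(F)=0$.}
By (\ref{poly}) and (F1), the $p'$-part of $z(F)$ is the same for all $m$-dimensional $F$. By Lemma \ref{ramsey} it now suffices to show that $z(F+\langle x\rangle)-z(F)$ has zero $p$-part for all large $F$, of feasible dimension or not, and all $x\notin F$.

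Fix a large feasible $m'$ and write $F=H\oplus Y_0$ with $\dim H=m'-1$. We split the lines of $F+\langle x\rangle$ that are not in $F$ into two sets.

Those disjoint from $H$ fall into classes, each consisting of all complements of $H$ in a space $\ell\oplus H$. Such a class has sum $\nu_{\Hom(\ell,H)}[\ell]$. Write $H$ as a direct sum of $q+1$ large spaces $H_u$, $u\in\ell$. Then $\nu_{\Hom(\ell,H)}$ is a multiple of $\prod_u\nu_{G_u}$, where $G_u=\{h\in\Hom(\ell,H_u):h(u)=0\}$. By (F2) and Lemma \ref{kill}(i), the sum has zero $p$-part.

Each of the other lines lies in exactly one space $H+\langle x+y\rangle$, $y\in Y_0$. Their sum is therefore
$$\nu_G\,z(H+\langle x\rangle)-|Y_0|\,z(H),$$
where $G$ consists of the maps $H+\langle x\rangle\to Y_0$ vanishing on $H$. By (F2), and (\ref{poly}) in dimension $m'$, this has zero $p$-part when $Y_0$ is large.
\end{proof}

\section{Trades}

A relation in $C$ may use a line many times and with either sign. We now spread it out in a larger space, so that each of its two sides is a partial design.

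\begin{prop}\label{trade}
Let $F\subseteq X$ be finite subspaces of $\Omega$. Let $c$ be a collection of traces on lines of $X$ disjoint from $F$, which on each line is part of a usable pattern. If $c=0$ in $C$, there are partial designs $\B^+$ and $\B^-$ such that:
\begin{itemize}
\item[(i)] the traces of $\B^+$ on the lines of $X$ are precisely $c$, and $\B^-$ has none there;
\item[(ii)] on every other line, either $\B^+$ and $\B^-$ have the same traces or both fill the line;
\item[(iii)] all blocks are disjoint from $F$, and those of $\B^-$ meet $X$ in at most one point.
\end{itemize}
\end{prop}
\begin{proof}
Let $X_0$ be a finite space and $F_0$ a subspace. Call a family $(h_i)$ of maps from $X_0$ to a complement {\it generic off $F_0$} if the sum of their images is direct, and the family consists of $r$ injective maps together with $r$ maps with kernel $u$ for each point $u$ of $X_0$ outside $F_0$. Its {\it operator} is
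$$\rho=1-\prod_i(1-g_{h_i})=-\sum_{S\neq\emptyset}(-1)^{|S|}g_S .$$

If $\sigma$ lies on a line $\ell\subseteq X_0$ disjoint from $F_0$, we build a cube on $\sigma$ by assigning to each $\ell'$ a map with kernel exactly $\ell\cap\ell'$. By (\ref{cube}), it realizes $(1-\rho)\sigma$. The images of the $\tilde h_i$ are independent, and $\tilde h_i$ vanishes on $\ell'$ only for $i=i(\ell')$. So the image of $\ell'$ in $B_S$ determines $\ell'$ and $S\setminus\{i(\ell')\}$. It therefore lies in exactly two blocks of the cube, which have opposite signs and induce the same graph on it.

We build cubes one after another, always letting $X'$ contain everything constructed before. Then the lines just described lie in no other blocks, and (ii) holds for them. Only the lines $g_S\ell$ need attention.

\smallskip\noindent{\it Step 1: we achieve (i) and (ii).}
Since $c=0$ in $C$, there is an identity $\sum_aR_a=0$ between formal sums of traces, whose summands are the individual members of $c$ and some relators. We do not cancel common members in a relator $P-P'$. Match each positive occurrence of a trace with a negative occurrence of the same trace. This gives triples $(\sigma,a,b)$, where $\sigma$ occurs positively in $R_a$ and negatively in $R_b$.

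We may assume that $R_a$ and $R_b$ are never both of the form $P-P'$. Indeed, in that case we add summands $\partial B$ and $-\partial B$ with $B$ having trace $\sigma$. We match their two copies of $\sigma$ with the two given ones, and their other traces with each other. Now $a\neq b$ in every triple. Also, for given $\{a,b\}$ and $\ell$ there is at most one triple with $\sigma$ on $\ell$.

Let $X_0\supseteq X$ contain all the summands and their blocks. For each $a$ choose a family on $X_0$ that is generic off $0$, with operator $\rho_a$ and automorphisms $g_{a,S}$. We take the images of all these maps to be independent in one complement of $X_0$. The $\rho_a$ commute, and $\sum_a\rho_aR_a=\sum_{(\sigma,a,b)}(\rho_a-\rho_b)\sigma$. Writing $a\in c$ when $R_a$ is one of the members of $c$, we obtain
$$c=\sum_{a\in c}(1-\rho_a)R_a-\sum_{a\notin c}\rho_aR_a+\sum_{(\sigma,a,b)}\big(\rho_a(1-\rho_b)\sigma-\rho_b(1-\rho_a)\sigma\big).$$

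Realize each term of the first sum by a cube. In the third sum, expand the left factors and realize each term $g_{a,S}(1-\rho_b)\sigma$ by the image of a new cube under $g_{a,S}$, and similarly with $a,b$ exchanged. Here $X'$ always contains the images of all the families. In the second sum, realize $g_{a,S}\partial B$ by the block $g_{a,S}B$, and discard the terms coming from relators $P-P'$. Put the blocks into $\B^+$ or $\B^-$ according to their signs.

A line $g_{a,S}g_{b,S'}\ell$ determines $\ell$ and the maps used to move it, since none of these maps vanishes on $\ell$ and their images are independent. There are three cases.
\begin{itemize}
\item On the lines of $X_0$ only the first sum contributes. It gives $c$, in $\B^+$.
\item On $g_{a,S}\ell$ with $S\neq\emptyset$, the third sum contributes the terms of $\rho_aR_a$ lying on that line. If $R_a=P-P'$ is a relator on $\ell$, one side receives $g_{a,S}P$ and the other $g_{a,S}P'$. Otherwise there is at most one such term, and the first two sums put the same trace on the opposite side.
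\item On $g_{a,S}g_{b,S'}\ell$ with $a\neq b$ and $S,S'\neq\emptyset$, at most one triple contributes. It puts the same trace on both sides.
\end{itemize}

\noindent{\it Step 2: we achieve (iii).}
Let $X_1\supseteq X$ contain the blocks of Step 1, and take a family on $X_1$ that is generic off $F$, with operator $\rho$. Write $c=(1-\rho)c+\rho c$. Realize $(1-\rho)c$ by cubes on the members of $c$. Realize $\rho c$ by the images under $g_S$, $S\neq\emptyset$, of the signed blocks of Step 1, with the signs multiplied by $-(-1)^{|S|}$.

The spaces $g_SX_1$ have no lines in common. For $\ell\subseteq X$ and $S\neq\emptyset$, both sides receive on $g_S\ell$ the image of the part of $c$ on $\ell$. On the other lines of $g_SX_1$, property (ii) is inherited from Step 1. For $S\neq\emptyset$, the intersection $g_SX_1\cap X_1=\bigcap_{i\in S}\ker h_i$ is zero or a point outside $F$. So the only blocks containing a line of $X$ are the blocks $B_\emptyset$ of the cubes. They are positive, disjoint from $F$, and have the traces $c$ in $X$. This proves (i)--(iii).
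\end{proof}

\section{Group divisible designs over a finite field}

A {\it weighting} of a set $\Li$ of lines assigns rational numbers $x_B$ to the usable blocks having all their lines in $\Li$, and $y_P$ to the usable patterns on the lines of $\Li$. We require that $\sum x_B\partial B=\sum y_PP$ and that the $y_P$ add up to 1 on each line of $\Li$. The weighting is {\it good} if all weights are positive elements of $\Z[1/p]$.

\subsection{Lifting a weighting}

\begin{lem}\label{lift}
Let $\Li$ be a set of lines of a finite space $W$ with a good weighting, and let $\A$ be a partial design whose blocks have all their lines in $\Li$. For every sufficiently large finite space $Y$, there is a design containing $\A$ on the set of lines of $W\oplus Y$ that project onto lines of $\Li$. All lines of its blocks belong to this set.
\end{lem}
\begin{proof}
Multiply the weights by a large power $q^j$. We get a collection $\B\supseteq\A$ of blocks whose traces on each $\ell\in\Li$ split into $q^j$ usable patterns, among which every usable pattern occurs. Label these patterns by the vectors of $\F_q^j$. Equal traces can be interchanged, so we may assume that all traces of $\A$ are in patterns with label $0$.

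Give $Y$ the structure of a field extension of $\F_q$, with trace map $\Tr$. Fix a basis $w,w'$ of each $\ell\in\Li$. For $\phi,h\in\Hom(W,Y)$ put $\delta_\ell(h)=\phi(w)h(w')-\phi(w')h(w)$. We claim that there are $\phi,\psi\in\Hom(W,Y)$ and $\theta_1,\dots,\theta_j\in Y$ such that all $\delta_\ell(\psi)$ are non-zero and the maps
$$f_\ell(h)=\big(\Tr(\theta_i\,\delta_\ell(h)/\delta_\ell(\psi))\big)_{1\leq i\leq j}$$
together send $\Hom(W,Y)$ onto $(\F_q^j)^{\Li}$.

The $\delta_\ell$ are $Y$-linear. So, if surjectivity fails, there are $\F_q$-linear forms $c_\ell$, not all zero, such that
\begin{equation}\label{poles}
\sum_\ell c_\ell(\theta_1,\dots,\theta_j)\,\frac{\delta_\ell(h)}{\delta_\ell(\psi)}
\end{equation}
vanishes for every $h$. Regard the $\theta_i$ and the coordinates of $\phi,\psi,h$ as indeterminates. The determinants $\delta_\ell(\psi)$ are irreducible. They are pairwise non-proportional, since their coefficients are the Pl\"ucker coordinates of the lines. The numerators do not involve $\psi$, so (\ref{poles}) has a pole and is a non-zero rational function. There are finitely many choices of $(c_\ell)$. Hence, in a large field $Y$, some substitution makes all these functions defined and non-zero. This proves the claim.

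Let $G=\{x\phi+y\psi: x,y\in Y,\ \Tr(\theta_iy)=0\text{ for all }i\}$. Every $h\in\Hom(\ell,Y)$ is the restriction of a unique $x\phi+y\psi$, and $y=\delta_\ell(h)/\delta_\ell(\psi)$. Therefore restriction maps $G$ bijectively onto the kernel of $f_\ell$ on $\Hom(\ell,Y)$.

For each $B\in\B$ choose $h_B$ so that, whenever $B$ has a trace on $\ell$, the vector $f_\ell(h_B)$ is the label of the pattern containing that trace. Take $h_B=0$ for $B\in\A$. The blocks $g_{h_B+h}B$, with $B\in\B$ and $h\in G$, form the required design. Indeed, their traces on the graph of $h'\in\Hom(\ell,Y)$ are a copy of the pattern with label $f_\ell(h')$.
\end{proof}

\subsection{Weighting the free lines}

Fix a field $L=\F_{q^d}$ such that
$$q^d\equiv1\pmod{M'\alpha\beta(q-1)(q^2-1)},\qquad q^d>\max(q^{2k+2},\,rp^r).$$
One more lower bound on $d$ will be imposed in Section \ref{stars}. Both $M'$ and $\alpha$ divide $[d]_q$, and feasibility has period $d$.

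Let $Z$ be an $L$-space and $F$ an $\F_q$-space. A line of $Z\oplus F$ is {\it free} if its projection to $Z$ spans an {\it $L$-plane}, that is, an $L$-subspace of $L$-dimension 2. A larger subspace, or a block, is {\it free} if all its lines are free. A design on the free lines is thus a group divisible design whose classes come from the Desarguesian spread of $Z$.

\begin{lem}\label{functional}
Let $\delta_0,\dots,\delta_j$, $1\leq j<r$, be pairwise non-proportional non-zero linear forms on a finite $L$-space. Let $f_0,\dots,f_j$ be maps from $L^*$ to a $\Z[1/p]$-module. If $\sum_if_i(\delta_i(x))=0$ whenever all $\delta_i(x)$ are non-zero, then every $f_i$ is constant.
\end{lem}
\begin{proof}
By symmetry, and since $d\geq2$, it suffices to prove $f_0(a)=f_0(b)$ for $\F_q$-independent $a,b$. For $i\geq1$ choose $x_i$ with $\delta_i(x_i)=0$ and $\delta_0(x_i)=b-a$. Let $H$ be the additive group generated by the $x_i$. Since $|L|>rp^r$, there is $x$ with $\delta_0(x)=a$ and $\delta_i(x)\notin\delta_i(H)$ for all $i\geq1$. No form vanishes anywhere on $x+H$.

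Taking differences along $x_1,\dots,x_j$ eliminates $f_1,\dots,f_j$. It leaves $(1-g)^jf_0=0$ on $a+\F_p(b-a)$, where $g$ is the shift by $b-a$. Now (F1) gives $f_0(a)=f_0(b)$.
\end{proof}

\begin{lem}\label{weight}
If $Z$ and $F$ are finite and $\dim_LZ\geq2$, the free lines of $Z\oplus F$ have a good weighting.
\end{lem}
\begin{proof}
We may assume $F=0$. Indeed, a weighting of $Z$ lifts to $Z\oplus F$ if each pattern gets the weight of its projection, and each block gets the weight of its projection divided by $|F|^{k-2}$.

A free subspace $S$ of $Z$ can be enlarged to a free subspace by any vector outside $\{s+as':s,s'\in S,\ a\in L\}$. As $|L|>q^{2k+2}$, each free line lies in a free $(k+2)$-dimensional space. Place the full seed on every free $k$-dimensional space. Since GL$_L(Z)$ is transitive on the free lines, rescaling gives a weighting $\omega_0$ with positive rational weights.

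It now suffices to find a weighting $\omega_1$ with values in $\Z[1/p]$ of any sign. For then $(1-p^{-j})\omega_0+p^{-j}\omega_1$ is good, provided that $j$ is large and $p^j-1$ is divisible by the part prime to $p$ of each denominator of $\omega_0$. Every free line lies in exactly one $L$-plane, so in looking for $\omega_1$ we may assume $Z=L^2$.

Let $\bar C$ be the $\Z[1/p]$-module generated by the usable traces on free lines of $L^2$, modulo the relators arising from free blocks and free lines. The existence of $\omega_1$ amounts to $\sum[\ell]=0$ in $\bar C$, the sum being over all free lines. By (\ref{M}) we have $M'[\ell]=0$ in $\bar C$.

Let $\tau$ be a usable trace on $\F_q^2$, let $(a,a')\in L^2\setminus\{0\}$, and let $\delta\in L^*$. Define $G_\tau(a,a';\delta)\in\bar C$ as the sum of the images of $\tau$ under the $|L|$ maps
$$\e_1\mapsto(a,b),\quad\e_2\mapsto(a',b')\qquad\text{with }ab'-a'b=\delta .$$
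Take a usable block $B$ on $\F_q^k$ and $\phi,\psi\in\Hom(\F_q^k,L)$. For a line $\ell$ with echelon basis $w_\ell,w'_\ell$, let $\tau_\ell$ be the type of the trace of $B$ on $\ell$, and put $\delta_\ell=\phi(w_\ell)\psi(w'_\ell)-\phi(w'_\ell)\psi(w_\ell)$. If all $\delta_\ell$ are non-zero, the images of $B$ under the maps $(\phi,\psi+x\phi)$, $x\in L$, are free blocks. Adding their relators gives
\begin{equation}\label{G}
\sum_\ell G_{\tau_\ell}(\phi(w_\ell),\phi(w'_\ell);\delta_\ell)=0,
\end{equation}
where lines without a trace contribute zero. Any usable $\tau$ can occur as $\tau_\ell$ on any prescribed line.

First fix an injective $\phi$. As an $L$-linear form in $\psi$, the determinant $\delta_\ell$ has coefficient vector $\phi(w_\ell)w'_\ell-\phi(w'_\ell)w_\ell\in L^k$. This lies in the $L$-span of $\ell$ and is not proportional to a vector of $\ell$. So distinct lines give non-proportional forms. By Lemma \ref{functional},
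\begin{equation}\label{G1}
G_\tau(a,a';\delta)\text{ does not depend on $\delta$ if $a,a'$ are $\F_q$-independent.}
\end{equation}

Next let $\phi$ have kernel $\langle\e_k\rangle$, and put $s_\tau(a,b)=G_\tau(a,0;ab)$. For each $b\in L^*$ there is $\psi$ with $\psi(\e_k)=b$ and all $\delta_\ell\neq0$. Indeed, $\delta_\ell=\phi(w_\ell)b$ for $\ell$ through $\e_k$, the other forms are not proportional to $\psi(\e_k)$, and $|L|>r$. Subtracting the equations (\ref{G}) for $b$ and for $1$, and using (\ref{G1}), we get
$$\sum_{\ell\ni\e_k}\big(s_{\tau_\ell}(\phi(w_\ell),b)-s_{\tau_\ell}(\phi(w_\ell),1)\big)=0 .$$
Here the $w_\ell$ represent the distinct points of $\F_q^{k-1}$, and $\phi$ is any linear map $\F_q^{k-1}\to L$ with all $\phi(w_\ell)\neq0$. A second application of Lemma \ref{functional} gives
\begin{equation}\label{G2}
s_\tau(a,b)=s_\tau(a,1)+s_\tau(1,b)-s_\tau(1,1).
\end{equation}

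Sum (\ref{G1}) and (\ref{G2}) over the members $\tau$ of a usable pattern, so that they become statements about sums of classes $[\ell]$. By (\ref{G1}), the free lines disjoint from $0\oplus L$ add up to $|L|-1$ times such a sum, which is zero. The remaining free lines add up to $q^{-1}\sum_\tau\sum_{a,b}s_\tau(a,b)$, where $a$ and $b$ run over representatives of $L^*/\F_q^*$. By (\ref{G2}) this is $[d]_q$ times a combination of classes $[\ell]$, so it is zero as well.
\end{proof}

\begin{prop}\label{gdd}
The following hold for every sufficiently large finite space $F$ and every finite $L$-space $Z$ with $\dim_LZ\geq2$.
\begin{itemize}
\item[(i)] There is a design with free blocks on the free lines of $Z\oplus F$.
\item[(ii)] Every partial design with free blocks in $Z\oplus F$ is contained in a design on the free lines of $Z'\oplus F$, for some finite $L$-space $Z'\supseteq Z$.
\end{itemize}
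\end{prop}
\begin{proof}
For $Z=L^2$, part (i) follows from Lemmas \ref{weight} and \ref{lift} with $W=L^2$ and $Y=F$. For general $Z$, take the union of these designs over the $L$-planes of $Z$.

For (ii), apply the two lemmas with $W=Z\oplus F$ and $Y$ a large $L$-space, and put $Z'=Z\oplus Y$. This fills exactly those free lines of $Z'\oplus F$ whose $L$-plane is disjoint from $Y$. Apply (i) to each of the other $L$-planes.
\end{proof}

\section{Covering the lines that meet a subspace}\label{stars}

The full seed gives a solution of (\ref{local}) with all entries positive and $\sum y_P=D[k-1]_q$. Add multiples of it to fixed integer solutions, one for each possible residue of $\sum y_P$ modulo $D[k-1]_q$. We see that, for any $K$, every large multiple of $\alpha$ equals $\sum y_P$ for an integer solution with all entries at least $K$. We assume that $d$ was chosen so large that $[d]_q$ has this property for $K=0$.

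\begin{prop}\label{star}
Let $\dim F\geq k$, and let $\A$ be a partial design in a finite space $Y\oplus F$ whose blocks meet $F$ in at most one point. There are arbitrarily large finite $L$-spaces $E$ with the following property. For a suitable embedding of $Y$ in $E$, the collection $\A$ extends to a partial design $\D$ in $E\oplus F$ whose blocks meet $F$ in at most one point, and which fills every line meeting $F$ in exactly one point.

If $\A$ is empty and $Y=0$, then $\dim_LE$ may be any sufficiently large prime.
\end{prop}
\begin{proof}
Let $K$ be the larger of $|\A|$ and the number of points of $Y$. Choose a finite field $L_1\supseteq L$ such that (\ref{local}) has an integer solution $(x_B,y_P)$ with all entries at least $K$ and $\sum y_P=N$, where $N=|L_1^*/\F_q^*|$. If $K=0$, take $L_1=L$. Fix coordinates on $Y$, and call a vector {\it normalized} if its first non-zero coordinate is 1. Give the points of $Y$ distinct labels in $\{1,\dots,N\}$.

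\smallskip\noindent{\it The base blocks.}
We treat each point $u=\langle f\rangle$ of $F$ in turn. Write $F=u\oplus H$. A line through $u$ and not in $F$ has a unique basis $y+c,f$ with $y\in Y$ normalized and $c\in H$. We call $c$ its {\it height}. In this proof, types on such a line refer to this basis.

A block through $u$ that meets $F$ only in $u$ is the image of a block $B$ on $\F_q^{k-1}\oplus\F_q$ under a map
$$(x,a)\mapsto\varepsilon_S(x)+\psi(x)+af,$$
where $S$ is its projection to $Y$ and $\psi\in\Hom(\F_q^{k-1},H)$. Give $H$ the structure of a field extension of $\F_q$ and fix an injective $\theta\in\Hom(\F_q^{k-1},H)$. A {\it $B$-bundle} consists of $|H|$ such images of $B$, with arbitrary spaces $S$, whose maps $\psi$ run through a coset of $H\theta$. For each $x\neq0$, the value $\psi(x)$ then runs through $H$. So, at each height, the types of the traces of a $B$-bundle through $u$ add up to $t'(B)$.

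Add blocks through $u$ until these blocks form exactly $x_B$ $B$-bundles for each $B$, the blocks of $\A$ lying in different bundles. For every added block we append $k-1$ new coordinates to $Y$ and take their span as $S$. At each height, the types of the traces through $u$ now add up to $\sum y_PP$. We can therefore split these traces into $N$ classes, labeled $1,\dots,N$, so that the types in each class form a usable pattern.

Since all $y_P\geq K$, we can arrange that the traces of $\A$ on each line $\langle y+c,f\rangle$ lie in the class at height $c$ having the label of $\langle y\rangle$. A point in the projection of an added block lies under exactly one line through $u$ of that block, and in the projection of no other block. If that line has a trace, give the point the label of its class. When all $u$ have been treated, label the remaining points of the enlarged space $Y$ arbitrarily.

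We call the old and the added blocks {\it base blocks}. They form a partial design, because an added block shares no line with another block.

\smallskip\noindent{\it The development.}
Let $E$ be an extension of $L_1$ of large prime degree $j$. The number $(|E|-1)/(|L_1|-1)$ is congruent to $j$ modulo $|L_1|-1$, hence prime to $|L_1|-1$. So $E^*=L_1^*\times A$ for a subgroup $A$. Let $w_1,\dots,w_N$ represent $L_1^*/\F_q^*$. The vectors $w_ia$, $a\in A$, represent each point of $E$ once. We choose a linear map $\phi:Y\to E$ such that:
\begin{itemize}
\item[(a)] $\phi(y)\in w_iA$ whenever $y$ is normalized and $\langle y\rangle$ has label $i$;
\item[(b)] $\phi(y_1)\phi(y_4)\neq\phi(y_2)\phi(y_3)$ whenever $y_1,y_2$ are independent and $(y_3,y_4)$ is not an $\F_q$-multiple of $(y_1,y_2)$.
\end{itemize}
Choose the images of the unit vectors from the last to the first. At each stage the map already defined is injective, and (a) imposes conditions of the form considered in Theorem \ref{weil}. The index of $A$ does not depend on $j$, so (a) holds for a proportion of all maps that stays bounded away from zero as $j\to\infty$. Condition (b) excludes the zeros of a fixed number of non-zero quadratic polynomials, a proportion $O(1/|E|)$. Hence $\phi$ exists.

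Identify $Y$ with $\phi(Y)$. Let $A$ act on $E\oplus F$ by multiplication on $E$ and trivially on $F$, and let $\D$ be the development of the base blocks under $A$. By (a), the line $\langle w_ia+c,f\rangle$ receives exactly one copy of each trace in class $i$ at height $c$, with the same type with respect to the basis $w_ia+c,f$. So it is filled.

By (b), and since $A\cap\F_q^*=\{1\}$, no two of the spaces $aY$ share a line. Hence all traces on a line disjoint from $F$ come from one translate of the collection of base blocks, and they are part of a usable pattern.
\end{proof}

\section{The existence theorem}

\begin{thm}\label{fixed}
For fixed $q$, $\Gamma$ and $\lambda$, a $2$-$(v,\Gamma,\lambda)$ design over $\F_q$ exists for every sufficiently large feasible $v$.
\end{thm}
\begin{proof}
It is enough to treat one feasible residue class modulo $d$. Fix a space $F$ whose dimension is in this class and is large enough for Theorem \ref{signed} and Propositions \ref{gdd} and \ref{star}. We construct a design on all lines of $W\oplus F$, for every large $L$-space $W$.

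For finite $L$-spaces $E\subseteq Z$, a {\it patch} on $(E,Z)$ is a design on the set consisting of the free lines of $Z\oplus F$ and the lines of $E\oplus F$ not contained in $F$.

\smallskip\noindent{\it Step 1: every $\D$ given by Proposition \ref{star} lies in a patch on some $(E,Z)$.}
Put $X=E\oplus F$. On each line of $X$ not in $F$, complete the traces of $\D$ to a usable pattern, and let $c$ be the collection of added traces. They lie on lines disjoint from $F$. By Theorem \ref{signed} we have $c=z(X)-z(F)=0$ in $C$. Proposition \ref{trade} gives $\B^+$ and $\B^-$ in a finite space $X\oplus Y$.

View $X\oplus Y$ inside $Z_1\oplus F$, where $Z_1=E\oplus(L\otimes Y)$. Every line of $X\oplus Y$ that is disjoint from $F$ and not contained in $X$ is free. This is clear if its projection to $Y$ is a line. Otherwise it is $\langle x+y,x'\rangle$ with $y\in Y\setminus\{0\}$, $x\in X$ and $x'\in X\setminus F$, and the two projections to $Z_1$ are again $L$-independent. In particular, the blocks of $\B^-$ are free.

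By Proposition \ref{gdd}(i), there is a design $\mathcal E$ with free blocks on the free lines of $X$. By Proposition \ref{gdd}(ii), the partial design $\mathcal E\cup\B^-$ extends to a design on the free lines of some $Z\oplus F$. In it, replace $\mathcal E\cup\B^-$ with $\D\cup\B^+$. By Proposition \ref{trade}, the result is a patch containing $\D$.

\smallskip\noindent{\it Step 2: three patches.}
Starting from the empty partial design, Step 1 gives patches in which $\dim_LE$ takes two distinct prime values $d_1$ and $d_2$.

Next put a usable pattern on every line of $F$. Since $z(F)=0$, we may apply Proposition \ref{trade} to this collection and the pair of spaces $0\subseteq F$. Apply Proposition \ref{star} with $\A=\B^-$, and then Step 1. We get a patch containing $\B^-$, with $\dim_LE=d_0\geq\max(d_1,d_2)$. Replacing $\B^-$ with $\B^+$ gives a {\it closed patch}, which fills the lines of $F$ in addition to those filled before.

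\smallskip\noindent{\it Step 3: placing the patches.}
If $W$ is large, then $\dim_LW=d_0+id_1+jd_2$ with $i,j\geq0$. We partition the non-zero vectors of $W$ into $L$-subspaces, one of $L$-dimension $d_0$ and the others of $L$-dimension $d_1$ or $d_2$, by repeating the following standard construction. If $\dim_LW'\geq s$, regard $W'$ as a field extension of $L$ and fix an injective $L$-linear map $\theta:L^s\to W'$. The graphs of the maps $x\theta$, $x\in W'$, partition the vectors of $L^s\oplus W'$ outside $W'$.

We enlarge the parts one at a time, replacing each part $E$ with an $L$-space $Z_E\supseteq E$ of the dimension required by the corresponding patch. Put $N=|W|$. We maintain two properties: no $L$-plane lies in two of the current spaces, and no non-zero vector lies in more than $\sqrt N+1$ of them.

There are $O(N)$ spaces, all of bounded size. So only $O(\sqrt N)$ non-zero vectors are {\it heavy}, meaning that they lie in at least $\sqrt N$ of the spaces. The spaces other than $E$ contain $O(N)$ $L$-planes. Of these, $O(\sqrt N)$ meet $E$ non-trivially, and none lies in $E$. A uniformly random $Z_E\supseteq E$ contains a given vector outside $E$ with probability $O(N^{-1})$, and a given $L$-plane disjoint from $E$ with probability $O(N^{-2})$. Thus, with probability $1-O(N^{-1/2})$, it contains none of these $L$-planes and no heavy vector outside $E$. Both properties can therefore be maintained.

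Place the closed patch on the distinguished pair $(E,Z_E)$, and a patch on each of the other pairs. For every $L$-plane $\Pi$ contained in no $Z_E$, place a design on the free lines of $\Pi\oplus F$, by Proposition \ref{gdd}(i).

A free line is filled by exactly one of these designs, determined by its $L$-plane. The lines of $F$ are filled by the closed patch. Any other line lies in $E\oplus F$ for exactly one part $E$, and is filled by its patch. The union is the required design.
\end{proof}

\section{When the trivial conditions suffice}

\subsection{Large index and thin graphs}

Let $\pi$ be the homomorphism from $T$ to the free abelian group on the pairs of points of $\F_q^2$ that sends a graph to the sum of its edges. Let $\one$ be the sum of all pairs, so that a pattern $P$ has $\pi P=\lambda\one$. Let $\Lambda$ and $\Lambda'$ be generated by the elements $\pi t(B)$ and $\pi t'(B)$, respectively, where $B$ runs over all blocks on $\F_q^k$. These groups do not depend on $\lambda$.

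Call $\lambda$ {\it flexible} if all blocks are usable and $\ker\pi$ is generated by differences of usable patterns. In this case Definition \ref{ab} shows that $v$ is feasible if and only if
\begin{equation}\label{flex}
\lambda[v-1]_q\one\in\Lambda',\qquad\lambda\gb{v}\one\in\Lambda .
\end{equation}

\begin{lem}\label{flexible}
If $\Gamma$ is thin, every $\lambda$ is flexible. For any $\Gamma$ there is $\lambda_1$ such that every $\lambda\geq\lambda_1$ with $\lambda\one\in\pi T$ is flexible.
\end{lem}
\begin{proof}
Let $B_0$ be a block showing that $\Gamma$ is thin. Take all blocks on $\F_q^k$, together with many copies of the GL$_k(q)$-orbit of $B_0$. Every pair of points is covered the same number $\mu$ of times. Every line has the same number $\nu$ of traces with more than one edge. By thinness, $\nu<\mu$ if enough copies are taken.

On each line, put those $\nu$ traces into different ones of $\mu$ classes, and use the single-edge traces to complete every class to a decomposition of $\K_{q+1}$. For each generator $\tau$ of $T$ we obtain a class of type $P_\tau$, consisting of $\tau$ and single edges. We also obtain a class of type $P_0$, consisting of single edges only. Take $\lambda$ copies of everything and group the classes $\lambda$ at a time. Suitable groupings show that all blocks, $\lambda P_0$, and each $P_\tau+(\lambda-1)P_0$ are usable. The difference of these two patterns is $\tau$ minus the sum of its single edges, and such elements generate $\ker\pi$.

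For the second assertion, let $\bar t\in T$ be the sum of the types of the traces, on one fixed line, of all blocks on $\F_q^k$. It does not depend on the line, all its coordinates are positive, and $\pi\bar t=\mu_0\one$ for some $\mu_0>0$. Fix a basis $(b_i)$ of $\ker\pi$. If $\pi t_0=\lambda\one$ with $t_0\in T$, then $(\lambda/\mu_0)\bar t=t_0+\sum\xi_ib_i$ for some rational $\xi_i$.

Consider the elements $t_0+\sum n_ib_i$ with $n_i\in\Z$ and $|n_i-\xi_i|\leq1$. They lie within a bounded distance of $(\lambda/\mu_0)\bar t$, so for large $\lambda$ their coordinates are positive and they are patterns. Their differences generate $\ker\pi$, and $(\lambda/\mu_0)\bar t$ is a convex combination of all of them with positive rational coefficients. Clearing denominators gives a seed containing all blocks and all these patterns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{nec} and Theorem \ref{fixed}, it only remains to make $v_0$ independent of $\lambda$. For $\lambda\geq\lambda_1$, feasibility is equivalent to $\lambda\one\in\pi T$ together with (\ref{flex}). Summing over all blocks shows that each of $\pi T$, $\Lambda$ and $\Lambda'$ contains a positive multiple of $\one$. Choose $\lambda_0\geq\lambda_1$ with $\lambda_0\one$ in all three. Every $v\geq2$ is feasible for $\lambda_0$, and for $\lambda\geq\lambda_1$ feasibility depends only on $\lambda$ modulo $\lambda_0$.

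Take $v_0$ large enough for the finitely many indices below $\lambda_0+\lambda_1$. A design of any larger index for which $v$ is feasible is then obtained from one of these by adding designs of index $\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Write $\Gamma_{ab}\in\{0,1\}$ for adjacency. Suppose that $\Gamma_{ac}-\Gamma_{ad}-\Gamma_{bc}+\Gamma_{bd}$ is even for all distinct vertices $a,b,c,d$. Then the numbers of edges in any two triples of vertices have the same parity. It follows that $\Gamma$ is complete bipartite or a disjoint union of at most two cliques, contrary to the hypothesis. So the expression is $\pm1$ for some $a,b,c,d$.

Apply $(1-(ab))(1-(cd))$ to the edge set of $\Gamma$, where $(ab)$ and $(cd)$ are transpositions. The result is $\pm(ac-ad-bc+bd)$. Hence, for any four distinct points of $\F_q^k$, the alternating cycle
$$Q(a,b;c,d)=ac-ad-bc+bd$$
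is an integer combination of edge sets of blocks.

In the last three coordinates, put $w_{xy}=(1,x,y)$, $s=(0,1,0)$ and $o=(0,0,1)=\e_k$. Denote the points $(1,x)$ and $(0,1)$ of $\F_q^2$ by $x$ and $\infty$. Taking types of edges gives the following elements, where $x\neq y$.
\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline cycle & element of $\Lambda$ & element of $\Lambda'$\\
\hline $Q(w_{0x},w_{0y};o,s)$ & $\{x,\infty\}-\{y,\infty\}$ & $\{x,\infty\}-\{y,\infty\}$\\
\hline $Q(w_{00},s;w_{10},o)$ & $\{0,1\}-\{1,\infty\}$ & $0$\\
\hline $Q(w_{0x},s;w_{0y},w_{10})$ & $\{x,y\}-\{0,1\}-\{0,\infty\}+\{1,\infty\}$ & $\{x,y\}$\\
\hline
\end{tabular}
\end{center}
Thus $\Lambda$ contains all differences of two pairs, and so it consists of the vectors whose coordinate sum is divisible by $e$. Likewise $\Lambda'$ consists of the vectors whose coordinates at the pairs containing $\infty$ have a sum divisible by $\gamma$. Therefore (\ref{flex}) is exactly (\ref{trivial}).

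Finally, an alternating cycle can have just one prescribed edge on a given line, so $\pi$ is onto. By Lemma \ref{flexible}, $\lambda$ is flexible, and Theorem \ref{main} applies.
\end{proof}

\subsection{Cycle and path decompositions}

\begin{cor}
Let $k\geq3$ and let $v$ be sufficiently large in terms of $q$ and $k$.

If $\Gamma$ is the cycle of order $[k]_q$, a $2$-$(v,\Gamma,1)$ design over $\F_q$ exists if and only if
$$v\equiv\begin{cases}0,1\pmod k&\text{for $q$ even,}\\ 1,k\pmod{2k}&\text{for $q$ odd and $k$ odd,}\\ 1\pmod{2k}&\text{for $q$ odd and $k$ even.}\end{cases}$$
If $\Gamma$ is the path of order $[k]_q$, such a design exists if and only if $q$ is odd and
$$v\equiv\begin{cases}0,1\pmod{k-1}&\text{for $k$ even,}\\ 0,1\pmod{2(k-1)}&\text{for $k$ odd.}\end{cases}$$
\end{cor}
\begin{proof}
Let $g$ be a primitive element of $\F_{q^k}$. The line $\langle1,g\rangle$ is not the subfield $\F_{q^2}$, so it has trivial stabilizer in $\F_{q^k}^*/\F_q^*$. Hence the edges of the cycle $(1,g,\dots,g^{n-1})$ lie on distinct lines. So the cycle and the path are thin, and it remains to solve (\ref{trivial}).

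By the proof of \cite[Proposition 6.2]{BNW}, $[j]_q$ divides $[v]_q[v-1]_q$ if and only if $v\equiv0,1\pmod j$. For even $q$ all these numbers are odd. This settles the cycle, and excludes the path, which needs $2[k-1]_q\mid[v]_q[v-1]_q$. For odd $q$, the cycle needs $v$ odd and $2[k]_q\mid[v]_q[v-1]_q$. The stated classes follow from $[j]_q\equiv j$ and $[ij]_q/[j]_q\equiv i\pmod2$.
\end{proof}

So the necessary conditions in \cite[Propositions 7.1 and 8.1]{BNW} are asymptotically sufficient, except for cycles with $q$ odd and $k$ even, where the modulus has to be doubled.

\subsection{Sparse and dense graphs}

\begin{cor}
If the maximum degree $\Delta$ of $\Gamma$ satisfies
$$q(q^2-1)\big((q+2)\Delta-4\big)<8(n-3),$$
then the conditions $(\ref{trivial})$ are sufficient for every $\lambda$ and all large $v$.
\end{cor}
\begin{proof}
There are at most $e(\Delta-1)$ pairs of adjacent edges and at most $e(n-2)\Delta/4$ pairs of disjoint edges. In a random placement of $\Gamma$, such a pair is collinear with probability $\frac{q-1}{n-2}$ or $\frac{(q-1)(q-2)}{(n-2)(n-3)}$, respectively. The expected number of collinear pairs is thus at most
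$$\frac{e(q-1)((q+2)\Delta-4)}{4(n-3)}<e\Big/\binom{q+1}{2},$$
and $\Gamma$ is thin. The hypothesis also gives $\Delta<n/3$, which rules out the exceptional graphs of Theorem \ref{second}.
\end{proof}

Over $\F_2$ the hypothesis is simply $\Delta<n/3$. Over $\F_3$ it holds for all cubic graphs of order 40, and so for the prism, the generalized Petersen graphs and the Moebius ladder treated in \cite{BNW}.

For $q=2$ and $\lambda=1$, the behavior of a typical graph changes at density $1/2$.

\begin{cor}
Fix $0<\xi<1$, and let $\Gamma$ be the random graph of order $2^k-1$ with edge probability $\xi$. The following holds with probability tending to $1$ as $k\to\infty$. If $\xi<1/2$, a $2$-$(v,\Gamma,1)$ design over $\F_2$ exists for all large $v$ satisfying $(\ref{trivial})$. If $\xi>1/2$, it exists for no $v\geq2$.
\end{cor}
\begin{proof}
Let $n_i$ be the number of traces of a block having $i$ edges. The graph is thin exactly when some block has $n_1>n_2$. On the other hand, in a pattern every two-edge trace is accompanied by a single edge. So no design exists if every block has $n_1<n_2$.

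For a fixed placement of the vertices, $n_1-n_2$ is a sum of $n(n-1)/6$ independent bounded variables, one for each line, with mean $3\xi(1-\xi)(1-2\xi)$. By Hoeffding's inequality it has the sign of $1-2\xi$, except with probability at most $\exp(-cn^2)$ for some $c=c(\xi)>0$. There are only $n!$ placements, and the exceptional graphs of Theorem \ref{second} have vanishing probability.
\end{proof}

\section{Singer graceful graphs}

Conjecture 10.2 of \cite{BNW} proposes another source of designs. It asserts that a regular graph of order $[v-1]_q$ and degree $qi$, $1\leq i\leq[v-2]_q$, is {\it Singer-graceful}. This means that its vertices can be labeled with the elements of a Singer difference set in $\Z_{[v]_q}$ so that each non-zero element is the difference of exactly $i$ ordered pairs of adjacent labels. The parity argument of Rosa \cite{Ro} shows that this fails infinitely often.

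\begin{prop}
If $q\equiv1$ and $v\equiv i\equiv2\pmod4$, then no regular graph of order $[v-1]_q$ and degree $qi$ is Singer-graceful.
\end{prop}
\begin{proof}
We have $[v]_q\equiv2\pmod4$. In such a labeling, the number of edges joining an even label to an odd label would be $i[v]_q/4$, which is odd. But all degrees are even, so every edge cut has even size.
\end{proof}

For instance, take $(q,v,i)=(5,6,2)$ and any connected 10-regular graph of order 781. Since the graph is connected, this also disproves \cite[Conjecture 9.2]{BNW}, the corresponding statement for connected regular graphs and arbitrary difference sets.

\section*{Conclusion}

For each $q$ and $\Gamma$, the existence problem is now reduced to finitely many dimensions. We have not obtained a useful estimate of $v_0$, and our method says nothing about small cases such as the $q$-analog of the Fano plane. Also, our designs need not be cyclic. It would be interesting to determine the large dimensions in which a $(v,\Gamma,\lambda)$ difference family over $\F_q$ exists.

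\begin{thebibliography}{99}\small
\bibitem{BKLO} B. Barber, D. K\"uhn, A. Lo, D. Osthus, Edge-decompositions of graphs with high minimum degree, Adv. Math. 288 (2016), 337--385.
\bibitem{BEO} M. Braun, T. Etzion, P.R.J. \"Osterg\aa rd, A. Vardy, A. Wassermann, Existence of $q$-analogs of Steiner systems, Forum Math. Pi 4 (2016), e7.
\bibitem{BNW} M. Buratti, A. Naki\'c, A. Wassermann, Graph decompositions in projective geometries, arXiv:1907.03194.
\bibitem{BP} M. Buratti, A. Pasotti, Combinatorial designs and the theorem of Weil on multiplicative character sums, Finite Fields Appl. 15 (2009), 332--344.
\bibitem{Cui} F. Cui, T. Feng, H. Liu, L. Xu, S. Yu, B. Zhao, Existence of $q$-analogs of Steiner triple systems, arXiv:2612.48301.
\bibitem{GLR} R.L. Graham, K. Leeb, B.L. Rothschild, Ramsey's theorem for a class of categories, Adv. Math. 8 (1972), 417--433.
\bibitem{Ka} W.M. Kantor, On incidence matrices of finite projective and affine spaces, Math. Z. 124 (1972), 315--318.
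\bibitem{KSS} P. Keevash, A. Sah, M. Sawhney, The existence of subspace designs, arXiv:2212.00870.
\bibitem{LW} E.R. Lamken, R.M. Wilson, Decompositions of edge-colored complete graphs, J. Combin. Theory Ser. A 89 (2000), 149--200.
\bibitem{LN} R. Lidl, H. Niederreiter, Finite Fields, 2nd ed., Cambridge University Press, 1997.
\bibitem{Ro} A. Rosa, On certain valuations of the vertices of a graph, in: Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, 349--355.
\bibitem{W72} R.M. Wilson, Cyclotomy and difference families in elementary abelian groups, J. Number Theory 4 (1972), 17--47.
\bibitem{W75} R.M. Wilson, An existence theory for pairwise balanced designs, III: Proof of the existence conjectures, J. Combin. Theory Ser. A 18 (1975), 71--79.
\bibitem{W76} R.M. Wilson, Decompositions of complete graphs into subgraphs isomorphic to a given graph, Congr. Numer. 15 (1976), 647--659.
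\bibitem{WZW} Y. Wu, J. Zhou, X. Wang, New infinite families of $q$-analogs of group divisible designs with arbitrary block dimension, arXiv:2604.23558.
\end{thebibliography}
\end{document}
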